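\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Coefficients at Primes of Modular Forms Modulo 2]
{Arithmetic Properties of the Coefficients at Primes of Modular Forms Modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a modular form of level one modulo 2 whose exponents lie in one odd residue class $i$ modulo 8, and let $\delta(f)$ be the density of the primes at which its coefficient is odd. Bella\"iche expected that $\delta(f)=1/8$ unless $f$ comes from abelian and dihedral forms. We prove this for $i=3,5,7$. We show that it fails for $i=1$: the 49th power of Ramanujan's $\Delta$ has density $17/128$. For $i=1$ we prove the optimal bound $|\delta(f)-1/8|\le 1/128$, and we show that the deviation decays exponentially with the depth of $f$. The proofs combine a dissection modulo 8 with a description of the image of the universal Galois representation modulo 2.
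\end{abstract}

\maketitle

\section{Introduction and Main Results}

For $k\ge 1$, let $t_k(n)$ be the number of ordered $k$-tuples of triangular numbers with sum $n$. The reduction of Ramanujan's cusp form modulo 2 is
\begin{align}
\Delta:=q\prod_{n=1}^{\infty}(1-q^n)^{24}=\sum_{m=0}^{\infty}q^{(2m+1)^2}\in\F[[q]],
\end{align}
and hence
\begin{align}\label{tk-gen}
\Delta^k=\sum_{n=0}^{\infty}t_k(n)q^{8n+k}\quad\text{in }\F[[q]].
\end{align}
Every modular form of level one modulo 2 is a polynomial in $\Delta$. Even powers of $\Delta$ involve only even exponents, so we work in the space $\cF$ spanned by the odd powers. By \eqref{tk-gen} it has the 8-dissection
\begin{align}
\cF=\cF_1\oplus\cF_3\oplus\cF_5\oplus\cF_7,
\end{align}
where $\cF_i$ is spanned by the $\Delta^k$ with $k\equiv i\pmod 8$.

For $f=\sum a_n(f)q^n\in\cF$, let $\delta(f)$ be the natural density of the primes $p$ with $a_p(f)=1$. It exists by Chebotarev's theorem. If $f\in\cF_i$, only the primes $p\equiv i\pmod 8$ can contribute. Thus $\delta(f)\le 1/4$, and $\delta(f)=1/8$ means that the two parities are equally frequent in that class. In the first few cases these primes can be listed (see \cite[Sec.\ 7]{NS2}):
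\begin{align*}
a_p(\Delta^3)=1&\iff p\equiv 3\pmod 8,\\
a_p(\Delta^5)=1&\iff p\equiv 5\pmod 8,\\
a_p(\Delta^7)=1&\iff p\equiv 7\pmod{16},\\
a_p(\Delta^9)=1&\iff p=l^2+8m^2\text{ with $m$ odd}.
\end{align*}
These examples belong to two exceptional families.

\begin{defn}
A form $f\in\cF$ is \emph{abelian} if, for odd primes $p$, the coefficient $a_p(f)$ depends only on $p$ modulo a fixed power of 2. It is \emph{dihedral} if $T_3f=0$ or $T_5f=0$, where $T_p$ is the Hecke operator. It is \emph{special} if it is a sum of abelian and dihedral forms.
\end{defn}

Nicolas and Serre \cite{NS1,NS2} determined the Hecke algebra of $\cF$. They also showed that the dihedral forms are the sums of theta series attached to $\Q(\sqrt{-1})$ or to $\Q(\sqrt{-2})$. Bella\"iche \cite{B12} attached a Galois representation to this Hecke algebra, and he proved that $\delta(f)>0$ for every $f\in\cF$ other than $0$ and $\Delta$ (see \cite{B19}). In odd characteristic he obtained a uniform lower bound for the analogous densities outside a subspace of special forms \cite{B19}. That proof rests on Pink's Lie theory \cite{Pink}, which excludes characteristic 2.

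More recently, Charlton, Mauth and Medvedovsky \cite{CMM} used these densities to study the parity of the coefficients of eta powers. They computed them for several infinite families of dihedral forms, and included some results that Bella\"iche had left unpublished. As far as we know, $\delta(f)$ has not been determined for any non-special form. Numerical experiments led Bella\"iche to the following expectation, for which we refer to \cite{CMM}. We state it in its weakest form, in which all special forms are excluded.

\begin{conj}[Bella\"iche]\label{conj}
If $f\in\cF_i$ is not special, then $\delta(f)=1/8$.
\end{conj}

We decide this conjecture in each of the four classes. Our argument has a parallel in Wang's proof \cite{Wang} of Andrews' conjectures on the parity of $k$-marked odd Durfee symbols. Wang writes the number of objects whose statistic lies in a given residue class as an average over roots of unity, and he dissects this average modulo 8. The mock modular terms drop out of some classes and survive in others. We apply a similar filter and dissection to the primes, with $a_p(f)$ as the statistic. The average becomes a character sum over a Galois group. It cancels completely in three classes, and leaves a small stationary set in the fourth.

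\begin{theorem}\label{thm-357}
Let $i\in\{3,5,7\}$. If $f\in\cF_i$ is not special, then $\delta(f)=1/8$.
\end{theorem}

It follows that the coefficients of different forms are independent.

\begin{corollary}\label{cor-indep}
Let $i\in\{3,5,7\}$, and let $f_1,\dots,f_s\in\cF_i$ be linearly independent modulo special forms. For any $\epsilon_1,\dots,\epsilon_s\in\F$, the primes $p\equiv i\pmod 8$ with $a_p(f_j)=\epsilon_j$ for all $j$ have density $2^{-s-2}$.
\end{corollary}

In the remaining class the conjecture is false.

\begin{theorem}\label{thm-counter}
The forms $\Delta^{49}$ and $\Delta^{25}+\Delta^{49}$ are not special, and
\begin{align}
\delta(\Delta^{49})=\frac{17}{128},\qquad \delta(\Delta^{25}+\Delta^{49})=\frac{15}{128}.
\end{align}
\end{theorem}

No larger deviation is possible, and the conjecture holds in the limit. To state this, we define the \emph{depth} $e(f)$ of a non-special form as the largest value of $j+l$ for which $T_3^jT_5^lf$ is not special.

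\begin{theorem}\label{thm-1}
If $f\in\cF_1$ is not special, then
\begin{align}
\left|\delta(f)-\frac18\right|\le\min\left(2^{-7},\,2^{-5-e(f)/2}\right).
\end{align}
\end{theorem}

This gives the characteristic 2, level one analogue of Bella\"iche's uniform lower bound, with the best constant.

\begin{corollary}\label{cor-uniform}
Every non-special $f\in\cF$ satisfies $\delta(f)\ge 15/128$, and equality occurs.
\end{corollary}

We end with the powers of $\Delta$. Following \cite{NS1}, the \emph{code} of an odd number $k=1+\sum_{j\ge1}\beta_j2^j$, where $\beta_j\in\{0,1\}$, is the pair
\[
(a,b)=(\beta_1+2\beta_3+4\beta_5+\cdots,\ \beta_2+2\beta_4+4\beta_6+\cdots).
\]

\begin{corollary}\label{cor-powers}
Let $k$ be odd, with code $(a,b)$ satisfying $a\ge3$ and $b\ge1$. Consider the proportion of the primes $p\equiv k\pmod 8$ for which $t_k\big((p-k)/8\big)$ is odd.
\begin{enumerate}[$(1)$]
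\item If $k\not\equiv1\pmod 8$, this proportion is exactly $1/2$.
\item If $k\equiv1\pmod 8$, it differs from $1/2$ by at most $2^{-1-(a+b)/2}$.
\end{enumerate}
\end{corollary}

\begin{rem}
(1) The condition on the code excludes only $O(\sqrt K)$ of the odd numbers $k\le K$. For an excluded $k$, our theorems still apply if $\Delta^k$ is not special, but we do not classify the special powers.

(2) For a general $f\in\cF_1$ we obtain a bound for $\delta(f)$ and not a closed formula.
\end{rem}

Section \ref{sec-pre} recalls the results of Nicolas, Serre and Bella\"iche, and turns $\delta(f)$ into an integral over an explicit matrix group. In Section \ref{sec-classes} we find a large subgroup of this group and compute its effect on the trace in each class modulo 8. The results stated above are deduced in Section \ref{sec-proofs}.

\section{Preliminaries}\label{sec-pre}

Let $A$ be the completed Hecke algebra of $\cF$, with maximal ideal $\m$. For $f\in\cF$ and $T\in A$ put $\lambda_f(T):=a_1(Tf)$, so that $\lambda_f(T_n)=a_n(f)$ for odd $n$. Let $B:=\F[[T_3^2,T_5^2]]$, with maximal ideal $\n$.

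\begin{lemma}\label{NS}
(Cf.\ \cite[Theorem 4.1 and its proof, Theorem 5.1, (7.4), (7.7)]{NS2}.)
\begin{enumerate}[$(1)$]
\item We have $A=\F[[T_3,T_5]]$, and $f\mapsto\lambda_f$ identifies $\cF$ with the continuous dual of $A$.
\item If $p\equiv5\pmod 8$, then $T_p\in T_5(1+\n)$.
\item If $k$ has code $(a,b)$, then $T_3^aT_5^b\Delta^k=\Delta$. Moreover $T_3^jT_5^l\Delta^k=0$ if $j+l>a+b$, or if $j+l=a+b$ and $j<a$.
\end{enumerate}
\end{lemma}

The ring $A$ is graded by $(\mathbb Z/8\mathbb Z)^\times$, with $A_1=B$, $A_3=T_3B$, $A_5=T_5B$ and $A_7=T_3T_5B$. Since $T_p\cF_i\subset\cF_{pi}$, the functional $\lambda_f$ of a form $f\in\cF_i$ vanishes on $A_j$ for $j\ne i$.

Let $G$ be the Galois group of the maximal pro-2 extension of $\Q$ unramified outside 2 and $\infty$.

\begin{lemma}\label{Bel}
(Cf.\ \cite{B12}.) There is a continuous representation $\rho:G\to\mathrm{SL}_2(A)$ with $\tr\rho(\mathrm{Frob}_p)=T_p$ for every odd prime $p$.
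\end{lemma}

Let $c\in G$ be a complex conjugation, and put $g_0=\mathrm{Frob}_3$ and $h_0=g_0^{-1}c$. The Frattini quotient of $G$ is $\mathrm{Gal}(\Q(\zeta_8)/\Q)$, in which $g_0$ and $h_0$ map to 3 and 5. Hence they generate $G$ topologically. We set
\begin{align}
x:=T_3,\qquad y:=\tr\rho(h_0),\qquad X:=x^2,\qquad Y:=y^2.
\end{align}
By Lemma \ref{NS}(2) and Chebotarev's theorem, $y\in T_5(1+\n)$. Therefore $A=\F[[x,y]]$, $B=\F[[X,Y]]$, and
\begin{align}\label{Y-T5}
Y\equiv T_5^2\pmod{\n^3}.
\end{align}
Since $\rho(c)^2=1$, the Cayley--Hamilton theorem gives $\tr\rho(g_0h_0)=0$.

We now introduce the matrices
\begin{align}
g=\begin{pmatrix}x&1\\1&0\end{pmatrix},\qquad
h=\begin{pmatrix}0&1\\1&y\end{pmatrix},\qquad
\kappa:=gh+hg=(x+y)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{align}
They satisfy
\begin{gather}
g^2=xg+1,\qquad h^2=yh+1,\qquad \kappa=yg+xh+xy,\label{rel-1}\\
hgh=g^{-1}=g+x,\qquad ghg=h^{-1}=h+y,\label{rel-2}\\
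\kappa g=g^{-1}\kappa,\qquad \kappa h=h^{-1}\kappa.\label{rel-3}
\end{gather}
Thus $R:=A\oplus Ag\oplus Ah\oplus Agh$ is a subring of $M_2(A)$, and $\kappa R=R\kappa$. The relations \eqref{rel-1} are homogeneous when $g$ has degree 3 and $h$ has degree 5. So $R=\bigoplus R_i$ is graded by $(\mathbb Z/8\mathbb Z)^\times$, and $\tr R_i\subset A_i$. Let $\tau(r)\in A$ be the coefficient of $gh$ in $r\in R$. The two off-diagonal entries of $r$ add up to $(x+y)\tau(r)$, whence
\begin{align}\label{tr-kappa}
\tr(\kappa r)=(X+Y)\tau(r).
\end{align}

Let $\Gamma$ be the closure of the group generated by $g$ and $h$. Its image modulo $\m$ has order 2, so it is a pro-2 group. Its elements are homogeneous. Hence it is the union of the four cosets $\Gamma_i:=\Gamma\cap R_i$ of the open subgroup $\Gamma_1$. We give each $\Gamma_i$ its invariant measure $\vol$ of total mass 1.

\begin{lemma}\label{filter}
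For $f\in\cF_i$ we have
\begin{align}\label{S-defn}
\delta(f)=\frac{1-S(f)}{8},\qquad\text{where}\quad S(f):=\int_{\Gamma_i}(-1)^{\lambda_f(\tr\gamma)}\,d\gamma.
\end{align}
\end{lemma}

\begin{proof}
Let $\widehat G$ be the free pro-2 group on two letters. It maps onto $G$ via $(g_0,h_0)$ and onto $\Gamma$ via $(g,h)$. By Fricke's lemma (see \cite{Horowitz}), the trace of a word in two elements of $\mathrm{SL}_2$ is a universal integral polynomial in the traces of these elements and of their product. For both of our pairs these three traces are $x$, $y$ and $0$. By continuity, the two trace functions on $\widehat G$ coincide.

Both surjections preserve Haar measure. So by Chebotarev's theorem, $\delta(f)$ is the Haar measure of the set of $\gamma\in\Gamma$ with $\lambda_f(\tr\gamma)=1$. This set lies in $\Gamma_i$, which has Haar measure $1/4$. Its indicator function there is $\frac12\big(1-(-1)^{\lambda_f(\tr\gamma)}\big)$.
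\end{proof}

\begin{lemma}\label{special}
Let $W:=xy(X+Y)$. A form $f\in\cF$ is special if and only if $Wf=0$.
\end{lemma}

\begin{proof}
We first show that $f$ is abelian if and only if $(X+Y)f=0$. By the theorems of Chebotarev and Kronecker--Weber, $f$ is abelian exactly when $\lambda_f\circ\tr\rho$ factors through $G^{\mathrm{ab}}$. Passing through $\widehat G$, we see that this holds exactly when $\lambda_f\circ\tr$ factors through $\Gamma^{\mathrm{ab}}$.

The ring $R/\kappa R$ is commutative. So if $(X+Y)f=0$, then $f$ is abelian by \eqref{tr-kappa}. Conversely, if $f$ is abelian, then for all $\gamma\in\Gamma$ we have
\[
0=\lambda_f\big(\tr(gh\gamma)+\tr(hg\gamma)\big)=\lambda_f\big((X+Y)\tau(\gamma)\big).
\]
The closed $\F$-span of $\Gamma$ is a ring containing $g$, $h$, $x=g+g^{-1}$ and $y=h+h^{-1}$, so it is $R$. Hence $\lambda_f$ vanishes on $(X+Y)A$, which means that $(X+Y)f=0$.

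The special forms are therefore the sum of the annihilators of the ideals $xA$, $yA$ and $(X+Y)A$. By duality this sum is the annihilator of their intersection. The intersection is $WA$, because the three generators are pairwise coprime.
\end{proof}

The element $W$ has degree 7. We have $WA\cap A_i=\pi_iB$, where
\begin{align}
\pi_1=xyW=XY(X+Y),\qquad \pi_3=yW,\qquad \pi_5=xW,\qquad \pi_7=W.
\end{align}
For $f\in\cF_i$ we define a functional on $B$ by
\begin{align}
\lambda_f'(z):=\lambda_f(\pi_iz).
\end{align}
By Lemma \ref{special}, $f$ is not special if and only if $\lambda'_f\neq0$. In that case we let $n(f)$ be the largest $n$ with $\lambda_f'(\n^n)\ne0$. The depth $e(f)$ is the largest $e$ with $\lambda_f(W\m^e)\neq0$. Since $Wz\in A_1$ exactly when $z\in xyB$, we get
\begin{align}\label{depth}
e(f)=2n(f)+2\qquad\text{for }f\in\cF_1.
\end{align}

\section{Traces in the Residue Classes Modulo 8}\label{sec-classes}

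We begin with the ring $\cO:=R_1$. It has the $B$-basis $1$, $u:=xg$, $v:=yh$, $w:=uv$. We write its elements as $r=r_0+r_1u+r_2v+r_3w$. Put
\begin{align}
\omega:=xy\kappa=Yu+Xv+XY.
\end{align}
From \eqref{rel-1} and \eqref{rel-2} we find
\begin{align}\label{table}
\begin{aligned}
u^2&=X+Xu, & v^2&=Y+Yv, & w^2&=XY, & vu&=w+\omega,\\
uw&=Xv+Xw, & wu&=Xv+XY, & wv&=Yu+Yw, & vw&=Yu+XY.
\end{aligned}
\end{align}
Since $\det(r+s)=\det r+\det s+\tr(r)\tr(s)+\tr(rs)$, this yields
\begin{align}
\tr r&=Xr_1+Yr_2,\label{trace}\\
\det r&=r_0^2+Xr_1^2+Yr_2^2+XYr_3^2+r_0(Xr_1+Yr_2)\nonumber\\
&\qquad+XY(r_1r_2+r_1r_3+r_2r_3).\label{det}
\end{align}

Give $u$ and $v$ weight 1, and give $X$, $Y$ and $w$ weight 2. Let $\cO^{(m)}$ consist of the elements all of whose terms have weight at least $m$. By \eqref{table} this filtration is multiplicative. Its graded ring is the commutative polynomial ring $\F[u,v]$, in which $X=u^2$, $Y=v^2$ and $w=uv$. The leading term of $\omega$ is
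\[
\omega_0=uv(u+v).
\]
By \eqref{det} we have $\Gamma_1\subset1+\cO^{(1)}$.

Conjugation by $g$ fixes $B$ and $u$, and conjugation by $h$ fixes $B$ and $v$. By \eqref{rel-2},
\begin{align}\label{conj-uv}
gvg^{-1}=v+w+Y,\qquad huh^{-1}=u+vu+X.
\end{align}
Hence the maps $r\mapsto grg^{-1}+r$ and $r\mapsto hrh^{-1}+r$ send $\cO^{(m)}$ into $\cO^{(m+1)}$. By \eqref{rel-3} we have $\omega\cO=\cO\omega$ and
\begin{align}\label{conj-omega}
g\omega g^{-1}=(1+u)\omega=\omega(1+u+X),\qquad h\omega h^{-1}=\omega(1+v+Y).
\end{align}

For $m\ge0$ we define
\begin{align}
N_m:=\{1+\omega r:\ r\in\cO^{(m)},\ \det(1+\omega r)=1\}.
\end{align}
This is a closed group, with the multiplication rule
\begin{align}\label{product}
(1+\omega r)(1+\omega r')=1+\omega(r+r'+r\omega r').
\end{align}
By \eqref{tr-kappa} we have $\tr(\omega r)=\pi_1r_3$, and also $\det\omega=\pi_1$. So the condition $\det(1+\omega r)=1$ is equivalent to
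\begin{align}\label{r3}
r_3=\det r.
\end{align}

Let $E_m\subset\F[u,v]$ be the span of the monomials of degree $m$ whose two exponents are not both odd. If $r\in\cO^{(m)}$ satisfies \eqref{r3}, then $r_3w\in\cO^{(2m+2)}$ by \eqref{det}. So the class $\bar r$ of $r$ in $\cO^{(m)}/\cO^{(m+1)}$ lies in $E_m$.

The next theorem replaces Pink's theory in our situation. As in \cite{Pink}, we pass from the group to a linear object that is stable under commutators.

\begin{theorem}\label{thm-image}
We have $N_0\subset\Gamma$. For every $m\ge0$, the map $1+\omega r\mapsto\bar r$ sends $N_m$ onto $E_m$.
\end{theorem}

\begin{proof}
Let $L_m\subset E_m$ be the image of $N_m\cap\Gamma$. It is a subspace by \eqref{product}. Since $g^2=1+u$ and $h^2=1+v$, we have
\[
g^2h^2g^{-2}h^{-2}=1+\omega\,(h^2g^2)^{-1}.
\]
Hence $1\in L_0$.

Suppose that $\nu=1+\omega r\in N_m\cap\Gamma$ and that $\bar r$ is a monomial with an even exponent of $v$. By \eqref{conj-omega},
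\[
g\nu g^{-1}\nu^{-1}=1+\omega r',\qquad r'=\big((grg^{-1}+r)+(u+X)grg^{-1}\big)\nu^{-1}.
\]
The monomial $\bar r$ lifts to an element of $B+Bu$, which commutes with $g$. Therefore $grg^{-1}+r\in\cO^{(m+2)}$, and $r'$ has leading term $u\bar r$. This shows that $u\bar r\in L_{m+1}$. In the same way, using $h$, we find that $v\bar r\in L_{m+1}$ whenever $\bar r\in L_m$ is a monomial with an even exponent of $u$.

Starting from $1$, the first rule gives all powers of $u$, and the second rule then gives all $u^{2j}v^l$. By symmetry we also get all $u^jv^{2l}$. Hence $L_m=E_m$ for all $m$.

The kernel of the map $N_m\to E_m$ is $N_{m+1}$, so $N_m=(N_m\cap\Gamma)N_{m+1}$. Since $\Gamma$ is closed, it follows that $N_0\subset\Gamma$.
\end{proof}

Since $\cO/\omega\cO$ is commutative, the theorem shows that $\Gamma_1/N_0$ is abelian. We now compute how $N_0$ changes the trace in each class. Put $g_1=1$, $g_3=g$, $g_5=h$ and $g_7=gh$, so that $\Gamma_i=\Gamma_1g_i$.

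\begin{theorem}\label{thm-shift}
Let $\nu=1+\omega r\in N_0$ and $\gamma=\gamma'g_i$ with $\gamma'\in\Gamma_1$. Put $s=r\gamma'$. Then
\begin{align}
\tr(\nu\gamma)&=\tr\gamma+\pi_1s_3 &&\text{if }i=1,\label{shift-1}\\
\tr(\nu\gamma)&=\tr\gamma+\pi_3s_2 &&\text{if }i=3,\label{shift-3}\\
\tr(\nu\gamma)&=\tr\gamma+\pi_5(s_1+Ys_3) &&\text{if }i=5,\label{shift-5}\\
\tr(\nu\gamma)&=\tr\gamma+\pi_7(s_0+Xs_1) &&\text{if }i=7.\label{shift-7}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{tr-kappa} we have $\tr(\nu\gamma)=\tr\gamma+W\tau(sg_i)$. The values of $\tau(sg_i)$ on the basis of $\cO$ follow from \eqref{rel-1} and \eqref{rel-2}:
\[
\begin{array}{c|cccc}
s&1&u&v&w\\\hline
\tau(s)&0&0&0&xy\\
\tau(sg)&0&0&y&0\\
\tau(sh)&0&x&0&xY\\
\tau(sgh)&1&X&0&0
\end{array}
\]
The four formulas follow by $B$-linearity.
\end{proof}

The class 1 differs from the others because it involves the coordinate $s_3$, which is constrained by \eqref{r3}. For this class we use the method of stationary phase, as in the classical evaluation of Kloosterman sums to prime power moduli.

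\begin{theorem}\label{thm-stationary}
Let $f\in\cF_1$ be non-special, and put $n=n(f)$. There is an open and closed set $C\subset\Gamma_1$ such that
\begin{align}\label{S-C}
S(f)=\int_C(-1)^{\lambda_f(\tr\gamma)}\,d\gamma,\qquad \vol(C)\le2^{-n-3}.
\end{align}
If $n=0$, we may take
\begin{align}\label{C0}
C=C^*:=\{\gamma\in\Gamma_1:\ \gamma\equiv1+w\pmod{\n\cO}\},
\end{align}
and $\vol(C^*)=1/8$.
\end{theorem}

\begin{proof}
Put $M=2n+2$, and let $\Lambda(s):=\lambda'_f(s_3)$ for $s\in\cO$. Then $\Lambda$ vanishes on $\cO^{(M+1)}$. It therefore induces a functional $\Lambda_0$ on the forms of degree $M$ in $\F[u,v]$. This functional kills the monomials with even exponents. By the definition of $n$, there is a monomial $\mu=u^{2j}v^{2l}$ with $j+l=n$ and $\Lambda_0(uv\mu)=1$.

Let $\gamma\in\Gamma_1$ and $\nu=1+\omega r\in N_n$. By \eqref{shift-1},
\[
\lambda_f(\tr\nu\gamma)=\lambda_f(\tr\gamma)+\Lambda(r\gamma).
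\]
For $r,r'\in\cO^{(n)}$ we have $r\omega r'\gamma\in\cO^{(M+1)}$. So by \eqref{product}, the map $\nu\mapsto\Lambda(r\gamma)$ is a homomorphism $N_n\to\F$. Replace $\gamma$ by $\nu\gamma$ in \eqref{S-defn} and average over $\nu\in N_n$. Only those $\gamma$ for which this homomorphism is trivial survive. They form the set $C$, and the first part of \eqref{S-C} follows.

To bound the volume, put $C_0=\Gamma_1$, and for $1\le m\le n+2$ let
\[
C_m:=\{\gamma\in\Gamma_1:\ \Lambda(r\gamma)=0\text{ whenever }1+\omega r\in N_{M-m}\}.
\]
Then $C_m\subset C_{m-1}$ and $C_{n+2}=C$. Let $\Gamma^{(m)}:=\Gamma\cap(1+\cO^{(m)})$. Each $C_m$ is a union of cosets of $\Gamma^{(m+1)}$. The map $1+s\mapsto\bar s$ identifies $\Gamma^{(m)}/\Gamma^{(m+1)}$ with a space $V_m$ of forms of degree $m$. For $1+s\in\Gamma^{(m)}$ and $r\in\cO^{(M-m)}$ we have
\[
\Lambda\big(r\gamma(1+s)\big)=\Lambda(r\gamma)+\Lambda_0(\bar r\bar s).
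\]
Let $d_m$ be the rank of the pairing $(\bar r,\bar s)\mapsto\Lambda_0(\bar r\bar s)$ on $E_{M-m}\times V_m$. By Theorem \ref{thm-image}, $C_m$ occupies a fraction at most $2^{-d_m}$ of any coset of $\Gamma^{(m)}$. Hence
\[
\vol(C_m)\le2^{-d_m}\vol(C_{m-1}).
\]

We estimate the ranks.
\begin{itemize}
\item The space $V_1$ contains $u$ and $v$. Pairing them with $v\mu$ and $u\mu$ shows that $d_1=2$.
\item By \eqref{conj-uv} we have $gh^{-2}g^{-1}=1+v+w$. Multiplying by $h^{-2}=(1+v)^{-1}$ shows that $uv\in V_2$. Pairing with $\mu$ gives $d_2\ge1$.
\item Let $3\le m\le n+2$, so that $n\ge1$. Then $V_m\supset\omega_0E_{m-3}$ by Theorem \ref{thm-image}. Suppose that $j\ge1$; the case $l\ge1$ is symmetric. We can factor $u^{2j-1}v^{2l}=\mu_1\mu_2$ into monomials of degrees $m-3$ and $M-m$, each with an even exponent of $v$. Since
\[
\Lambda_0(\omega_0\mu_1\mu_2)=\Lambda_0(uv\mu+v^2\mu)=1,
\]
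we get $d_m\ge1$.
\end{itemize}
The ranks add up to at least $n+3$, which completes the proof of \eqref{S-C}.

Now let $n=0$, so that $\lambda_f'(z)$ is the constant term of $z$. We have $\cO/\n\cO=\F[u,v]/(u^2,v^2)$. For $1+\omega r\in N_0$, \eqref{det} and \eqref{r3} give $r_3\equiv r_0\pmod\n$. By Theorem \ref{thm-image} and \eqref{product}, every triple $(r_0,r_1,r_2)$ modulo $\n$ occurs. If $\gamma\equiv1+\gamma_1u+\gamma_2v+\gamma_3w\pmod{\n\cO}$, then
\[
\Lambda(r\gamma)\equiv r_0(1+\gamma_3)+r_1\gamma_2+r_2\gamma_1\pmod\n.
\]
Hence $C=C^*$. Finally, the elements $1+u$, $1+v$ and $1+v+w$ of $\Gamma_1$ generate the unit group of $\cO/\n\cO$, which has order 8. So $\vol(C^*)=1/8$.
\end{proof}

On the set $C^*$ the trace satisfies a quadratic relation. It is responsible for the failure of Conjecture \ref{conj}.

\begin{theorem}\label{thm-quadratic}
\begin{enumerate}[$(1)$]
\item For $\gamma\in C^*$ there are $\alpha,\beta\in\F$ such that
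\begin{align}\label{quadratic}
\tr\gamma\equiv\alpha X^2+XY+\beta Y^2+\alpha\beta\,XY(X+Y)\pmod{\n^4}.
\end{align}
Each of the four pairs $(\alpha,\beta)$ occurs on a quarter of $C^*$.
\item There are $z_1,z_2,z_3\in\Gamma_1$ with $z_jC^*=C^*$ such that, for all $\gamma\in C^*$,
\begin{align}\label{four}
\tr\gamma+\tr(z_1\gamma)+\tr(z_2\gamma)+\tr(z_3\gamma)\in\pi_1(1+\n).
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $\gamma=1+s$, so that $s_0,s_1,s_2\in\n$ and $s_3\in1+\n$. Since $\det\gamma=1$, we have $\tr\gamma=\tr s=\det s$. Let $\ell_0,\ell_1,\ell_2$ be the linear parts of $s_0,s_1,s_2$, and write $\ell_0=\alpha X+\beta Y$. Comparing the terms of degree 2 in \eqref{trace} and \eqref{det} gives
\[
X\ell_1+Y\ell_2=\ell_0^2+XY=\alpha X^2+XY+\beta Y^2.
\]
Thus $\ell_1=\alpha X+\epsilon Y$ and $\ell_2=(\epsilon+1)X+\beta Y$ for some $\epsilon\in\F$. By \eqref{det}, the part of degree 3 of $\det s$ is
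\[
X\ell_1^2+Y\ell_2^2+\ell_0(\alpha X^2+XY+\beta Y^2)+XY(\ell_1+\ell_2)=\alpha\beta(X^2Y+XY^2).
\]
This proves \eqref{quadratic}.

Next consider the three elements
\[
b_1=g^2=1+u,\qquad b_2=gh^{-2}g^{-1}=1+v+w,\qquad b_3=g^2h^2=1+u+v+w
\]
of $\Gamma_1$. Their traces are $X$, $Y$ and $X+Y$. Put $z_j:=b_j^2=1+\tr(b_j)b_j$. Then $z_j\equiv1\pmod{\n\cO}$, so $z_jC^*=C^*$. Replacing $\gamma$ by $z_j\gamma$ adds $\tr b_j$ to $\ell_0$. Hence the four pairs $(\alpha,\beta)$ are equally frequent.

(2) With the same $z_j$, we obtain from \eqref{table} and \eqref{conj-omega} that
\[
1+z_1+z_2+z_3=Xv+Xw+Yu=(1+u)\omega=\omega(1+u+X).
\]
So the sum in \eqref{four} is $\pi_1$ times the $w$-coordinate of $(1+u+X)\gamma$. This element is congruent to $1+u+w$ modulo $\n\cO$, and the claim follows.
\end{proof}

\section{Proofs of the Theorems and the Status of Bella\"iche's Conjecture}\label{sec-proofs}

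\begin{proof}[Proof of Theorem \ref{thm-357}]
Put $n=n(f)$, and choose a monomial $\mu$ of degree $n$ in $X$ and $Y$ with $\lambda_f'(\mu)=1$. By Theorem \ref{thm-image} there is an element $\nu=1+\omega r\in\Gamma_1$ such that the leading term of $r$ is
\[
\mu v\ \text{ if }i=3,\qquad \mu u\ \text{ if }i=5,\qquad \mu\ \text{ if }i=7.
\]
For every $\gamma'\in\Gamma_1$, the element $s=r\gamma'$ has the same leading term as $r$. In the three cases we therefore have, respectively,
\[
s_2\equiv\mu,\qquad s_1+Ys_3\equiv\mu,\qquad s_0+Xs_1\equiv\mu\pmod{\n^{n+1}}.
\]
Since $\lambda_f'$ vanishes on $\n^{n+1}$, the formulas \eqref{shift-3}--\eqref{shift-7} give
\[
\lambda_f(\tr\nu\gamma)=\lambda_f(\tr\gamma)+1\qquad\text{for all }\gamma\in\Gamma_i.
\]
Translation by $\nu$ preserves the measure, so $S(f)=-S(f)$. Thus $S(f)=0$, and $\delta(f)=1/8$ by Lemma \ref{filter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-indep}]
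For $J\subset\{1,\dots,s\}$ put $f_J=\sum_{j\in J}f_j$ and $\epsilon_J=\sum_{j\in J}\epsilon_j$. The conditions $a_p(f_j)=\epsilon_j$ have the indicator function
\[
2^{-s}\sum_{J}(-1)^{a_p(f_J)+\epsilon_J}.
\]
If $J$ is not empty, then $f_J$ is not special. By Theorem \ref{thm-357}, the corresponding term has mean zero over the primes $p\equiv i\pmod 8$. Only the term with $J$ empty remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
The codes of 49 and 25 are $(4,2)$ and $(2,2)$. By Lemma \ref{NS}(3), the functionals of $\Delta^{49}$ and $\Delta^{25}$ vanish on $\n^4$. By \eqref{Y-T5}, we may therefore replace $Y$ by $T_5^2$ when evaluating them on monomials of degree at least 2. We claim that their values are as follows:
\[
\begin{array}{c|ccccc}
&X^2&XY&Y^2&X^2Y&XY^2\\\hline
\Delta^{49}&0&1&0&1&0\\
\Delta^{25}&0&1&0&0&0
\end{array}
\]
Lemma \ref{NS}(3) gives the last two entries of the first row and the last four entries of the second. For the others, we use the identities $T_p^2=T_{p^2}+1$ and $T_p^4=T_{p^4}+T_{p^2}$, which hold modulo 2. Both forms have $a_1=a_9=0$, so
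\[
\lambda(X^2)=a_{81},\qquad \lambda(XY)=a_{225}+a_{25},\qquad \lambda(Y^2)=a_{625}+a_{25}.
\]

The coefficient $a_n(\Delta^{49})$ is the parity of the number of solutions of $n=j^2+16l^2+32m^2$ in positive odd integers. There is no solution for $n=25$, $81$ or $625$, and $(7,3,1)$ is the only solution for $n=225$. Likewise $a_{81}(\Delta^{25})=0$, because $81=j^2+8l^2+16m^2$ has no such solution. This proves the claim.

For both $f=\Delta^{49}$ and $f=\Delta^{25}+\Delta^{49}$ we now have $\lambda_f(\pi_1)=1$ and $\lambda_f(\pi_1\n)=0$. So $f$ is not special and $n(f)=0$. By \eqref{quadratic}, on $C^*$ we have
\[
\lambda_f(\tr\gamma)=\begin{cases}1+\alpha\beta,&f=\Delta^{49},\\ \alpha\beta,&f=\Delta^{25}+\Delta^{49}.\end{cases}
\]
The mean of $(-1)^{\alpha\beta}$ is $1/2$ and $\vol(C^*)=1/8$. By Theorem \ref{thm-stationary}, $S(f)$ is $-1/16$ in the first case and $1/16$ in the second. Lemma \ref{filter} gives the stated densities.
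\end{proof}

\begin{rem}
The relation \eqref{quadratic} can be tested on small primes. By \cite[Sec.\ 6]{NS2}, the functionals of $\Delta^9$, $\Delta^{17}$, $\Delta^{33}$ and $\Delta^{65}$ extract the coefficients of $T_3^2$, $T_5^2$, $T_3^4$ and $T_5^4$. So if $a_p(\Delta^9)=a_p(\Delta^{17})=0$ and $a_p(\Delta^{25})=1$, then $T_p$ is the trace of an element of $C^*$, and
\begin{align}
a_p(\Delta^{49})=1+a_p(\Delta^{33})\,a_p(\Delta^{65}).
\end{align}
For example, $p=113$, $257$ and $353$ are such primes. The triples $\big(a_p(\Delta^{33}),a_p(\Delta^{65}),a_p(\Delta^{49})\big)$ for them are $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Put $n=n(f)$. By Lemma \ref{filter}, Theorem \ref{thm-stationary} and \eqref{depth},
\[
\left|\delta(f)-\frac18\right|=\frac{|S(f)|}{8}\le2^{-n-6}=2^{-5-e(f)/2}.
\]
This is at most $2^{-7}$ if $n\ge1$.

Suppose that $n=0$, and let $\gamma\in C^*$. By \eqref{four}, the values of $\lambda_f\circ\tr$ at $\gamma$, $z_1\gamma$, $z_2\gamma$ and $z_3\gamma$ add up to 1. The four corresponding signs therefore have mean $\pm1/2$. Integrating over $C^*$, we obtain $|S(f)|\le\frac12\vol(C^*)=1/16$, as required.
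\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-uniform}]
Write $f=f_1+f_3+f_5+f_7$ with $f_i\in\cF_i$. These forms are supported on different classes modulo 8, so $\delta(f)=\sum_i\delta(f_i)$. At least one $f_i$ is not special, and it has density at least $15/128$ by Theorems \ref{thm-357} and \ref{thm-1}. Equality holds for $\Delta^{25}+\Delta^{49}$ by Theorem \ref{thm-counter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-powers}]
We have $W\equiv T_3^3T_5+T_3T_5^3\pmod{\m^5}$. By Lemma \ref{NS}(3),
\[
W\,T_3^{a-3}T_5^{b-1}\Delta^k=T_3^aT_5^b\Delta^k+T_3^{a-2}T_5^{b+2}\Delta^k=\Delta,
\]
while $\m^{a+b+1}\Delta^k=0$. So $\Delta^k$ is not special and $e(\Delta^k)=a+b-4$. By \eqref{tk-gen}, the proportion in question is $4\delta(\Delta^k)$. Parts (1) and (2) now follow from Theorems \ref{thm-357} and \ref{thm-1}.
\end{proof}

Conjecture \ref{conj} is thus true for $i=3,5,7$ by Theorem \ref{thm-357}, and false for $i=1$ by Theorem \ref{thm-counter}.

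\end{document}
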